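\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hV}{\widehat V}

\title{A Greedy Proof for Algorithmic Persuasion Through Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harris, Immorlica, Lucier and Slivkins consider a sender who may question a
simulator of a privately informed receiver before trying to persuade her. Their
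main theorem computes querying and messaging policies that are optimal up to an
additive $O(\eps)$. We give a short proof with the same dependence on the
accuracy: $\eps^{-7}$ for querying and $\eps^{-5}$ for messaging. Our algorithm
is randomized. It runs a greedy rule on sampled states, and needs neither a
rounding of the states nor a general linear programming solver. The original
statement requires two corrections, and we prove that it fails without them.
Threshold behavior of the receiver does not follow from the stated hypotheses,
under which the problem is NP-hard, so we assume it. The running time must also
include a term linear in the size of the input table.
\end{abstract}

\section{Introduction}

Information design asks what an informed party should disclose in order to steer
the decisions of others. In its basic model, Bayesian persuasion~\cite{KG}, a
sender fixes a rule that turns the state of the world into a message, and a
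receiver acts on what the message tells her. The best rule depends on the
receiver's beliefs and preferences, which the sender may know only in
distribution.

Harris, Immorlica, Lucier and Slivkins~\cite{HILS} let the sender reduce this
uncertainty by putting $K$ adaptive questions to an oracle that answers as the
receiver would. There are two actions, $W$ ordered states and $T$ ordered
receiver types. Their main theorem \cite[Section~3.2]{HILS} asserts that
expected utility $\OPT-O(\eps)$ can be reached with time $O(W+T+\eps^{-7})$ for
the querying policy and $O(\eps^{-5})$ for the messaging policy.

\xhdr{Our results.}
We obtain utility $\OPT-17\eps$ in times $O(WT+\eps^{-7})$ and $O(\eps^{-5})$
(Theorem~\ref{thm:main}). States and types may be correlated, the receiver's
utilities may have any magnitude, and she best-responds exactly. Our statement
differs from the original in three ways.
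\begin{enumerate}
\item We assume that the types who act on a message are those above some
threshold. Harris et al.\ rely on this throughout and present it as a
consequence of their hypotheses. It is not one (Example~\ref{ex:threshold}), and
under their hypotheses alone the theorem is false unless
$\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). We cover every instance of
their model in which the property holds.
\item The term $W+T$ becomes $WT$, the size of the input. The original bound is
impossible even when state and type are independent (Theorem~\ref{thm:read}).
\item Our algorithm is randomized, whereas theirs is deterministic. The expected
utility averages over its coins, and the messaging policy is a procedure that
draws the message given the state. We do not show that this change is necessary.
\end{enumerate}

The proof in~\cite{HILS} rounds the states, analyzes the vertices of a linear
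program, and solves that program with an algorithm built on fast matrix
multiplication~\cite{CLS}. We replace these three steps by one greedy rule. (The
first step cannot be kept in any case: it can lose a constant, as
Example~\ref{ex:states} shows.) Each message has an account that records the
utility it has delivered to its target type. Sampled states are assigned to
messages one at a time, and no account may be overdrawn. Incentive compatibility
is then automatic, and a one-step comparison gives near-optimality. What remains
is a one-sided rounding of the types and a dynamic program. Apart from standard
inequalities, we use only linear programming duality and two textbook
linear-time subroutines.

The proof is complete at the end of Section~\ref{sec:comp}.
Section~\ref{sec:limits} serves only to justify the changes to the statement.

\subsection{Additional Related Work}

\xhdr{Persuasion with an informed receiver.}
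Kolotilin et al.~\cite{KMZL} and Guo and Shmaya~\cite{GS} describe optimal
disclosure to a receiver with private information and two actions. From Harris
et al.~\cite{HILS} we keep the messages indexed by threshold types, the shift of
types by one quantile step, and the dynamic program over intervals followed by
binary search. We use none of their results as a black box. Later papers on
learning about a receiver~\cite{LL,VT} bound regret in repeated play. We know of
no other proof of the theorem considered here.

\xhdr{Sampling and greedy allocation.}
Hiding the true state among fresh samples is an idea of Dughmi and
Xu~\cite{DX16}, who solve a linear program on the sample and obtain approximate
incentive compatibility. Our rule is a version of the drift-plus-penalty
method~\cite{Neely}, which Huang and Neely~\cite{HN} adapted to queues that must
not underflow. Devanur et al.~\cite{DJSW} solve large allocation programs by
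running a greedy potential rule on samples, and compare each step with a
randomized optimal rule, as we do. Our contribution is a sampling distribution
and a potential for which this method gives exact incentives with no dependence
on the scale of the utilities.

\xhdr{Hardness.}
Persuading a receiver with unordered private signals is NP-hard~\cite{Hossain}.
Our reduction adapts the independent set gadget of Dughmi and Xu~\cite{DX17} to
the monotonicity hypotheses of~\cite{HILS}.

\section{Setting and Background}\label{sec:setting}

A state $\omega$ from an ordered set $\Omega$ of size $W$ and a type
$s\in\{1,\dots,T\}$ are drawn from a known joint prior. The marginal $\cP$ of
the type has full support. The receiver knows $s$. If she acts, she gets
$u(\omega,s)$ and the sender gets $1$. Otherwise both get $0$. Define vectors in
$\mathbb{R}^\Omega$ by
\[
p_s(\omega)=\Pr[\omega\mid s],\qquad g_s(\omega)=p_s(\omega)\,u(\omega,s).
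\]
We identify a \emph{message} with the vector $x\in[0,1]^\Omega$ of probabilities
with which it is sent in each state. A \emph{messaging policy} is a family of
messages that sum to the all-ones vector. By Bayes' rule, with ties resolved in
favor of acting, type $s$ acts on $x$ exactly when $\ip{g_s}{x}\ge0$. We then
say that $s$ \emph{accepts} $x$.

The hypotheses of~\cite{HILS} are the following.

\begin{assumption}\label{as:mono}
The utility $u$ is weakly increasing in each argument. For $s<t$, the difference
$p_t(\omega)-p_s(\omega)$ is weakly increasing in $\omega$.
\end{assumption}

We add the threshold property on which their argument rests.

\begin{assumption}\label{as:thr}
A message accepted by a type is accepted by every higher type.
\end{assumption}

\xhdr{Querying the oracle.}
A query is a message $x$, and the oracle reports whether the realized type
accepts it. The sender makes at most $K$ queries adaptively and then commits to
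a messaging policy. Only afterwards does he see the state. His equilibrium
utility $\OPT$ is the largest probability of action that such a strategy can
achieve.

\xhdr{Notation and input.}
We write $z^+=\max\{z,0\}$, coordinatewise for vectors. The prior and $u$ are
given as $W\times T$ tables. Arithmetic operations and uniform random draws cost
one unit of time. Decreasing $\eps$ if necessary, we take $\eps=1/n$ for an
integer $n\ge2$.

\xhdr{Discussion.}
For independent states and types, Assumption~\ref{as:thr} follows from
monotonicity of $u$. By a classical argument~\cite{KR}, it also follows if the
prior has full support and $p_t/p_s$ is weakly increasing for $s<t$. Indeed, let
$c$ be the lowest state with $u(c,s)\ge0$, or the top state if there is none,
and let $\lambda=p_t(c)/p_s(c)$. Then $(p_t-\lambda p_s)\,u(\cdot,s)\ge0$ in
every state, so $g_t\ge\lambda g_s$. For two states, this likelihood ratio
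condition is implied by Assumption~\ref{as:mono}.

\subsection{Preliminaries}

Call two types \emph{equivalent} if they accept the same messages. By
Assumption~\ref{as:thr}, the equivalence classes are intervals.

\begin{lemma}\label{lem:queries}
In time $O(WT)$ one can find the classes and, for each boundary between two
classes, a query accepted by exactly the types above that boundary.
\end{lemma}

\begin{proof}
For each $s<T$, minimize $\ip{g_s}{x}$ over $x\in[0,1]^\Omega$ subject to
$\ip{g_{s+1}}{x}\ge0$. This is a fractional knapsack problem, solvable in time
$O(W)$ by median finding~\cite{BZ}. If the minimum is $0$, then $s$ and $s+1$
are equivalent. Otherwise the minimizer is the required query.
\end{proof}

The next bound is the only use we make of Assumption~\ref{as:mono}.

\begin{lemma}\label{lem:var}
$\sum_{s<T}\|p_{s+1}-p_s\|_1\le4$.
\end{lemma}

\begin{proof}
Let $\chi$ be $1$ on the top $\lfloor W/2\rfloor$ states, $-1$ on the bottom
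$\lfloor W/2\rfloor$ states, and $0$ on the middle state if there is one. The
vector $d=p_{s+1}-p_s$ is increasing, so
$\ip{\chi}{d}=\|d-c\mathbf 1\|_1$ for a median $c$ of its entries. These entries
sum to zero, so $W|c|\le\|d-c\mathbf 1\|_1$. Hence $\|d\|_1\le2\ip{\chi}{d}$.
The sum over $s$ telescopes to $2\ip{\chi}{p_T-p_1}\le4$.
\end{proof}

\section{Equilibrium Computation}\label{sec:comp}

We group the types into at most $n$ blocks and let the sender tell only blocks
apart. We first show how to message an interval of blocks, and then how to
choose the intervals.

Lay the types in order along $[0,1)$, giving type $s$ a half-open interval of
length $\cP(s)$. Start a new \emph{block} at the left end of each class that
contains one of the points $0,\eps,\dots,1-\eps$. Thus
\begin{equation}\label{eq:block}
\text{each block is one class followed by a stretch of length less than $\eps$.}
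\end{equation}
Let $t_j$ be the lowest type of block $j$. A \emph{cell} is a union of
consecutive blocks. There are at most $n^2$ cells.

\subsection{Greedy Messaging Policy for a Cell}

Fix a cell $I$ and let $j$ range over its blocks. Put
$v_j(\omega)=\Pr[\omega\text{ and }s\ge t_j\mid s\in I]$ and
\begin{equation}\label{eq:lp}
V(I)=\max\Big\{\sum_j\ip{v_j}{x_j}\ :\ x_j\ge0,\quad \sum_jx_j\le\mathbf 1,
\quad \ip{g_{t_j}}{x_j}\ge0\Big\}\in[0,1].
\end{equation}
A feasible point, with one more message for the unused probability, is a
messaging policy. All types $s\ge t_j$ accept $x_j$, so given $s\in I$ this
policy earns at least its objective value. Conversely, take any messaging policy
and pool its messages according to the lowest $t_j$ that accepts them. The
result is feasible, and therefore
\begin{equation}\label{eq:pool}
V(I)\ge\Pr[\text{the lowest type of the receiver's block accepts the message}
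\mid s\in I].
\end{equation}

\xhdr{Sampling the States.}
A rare state can matter because its utility is large, so we do not sample from
the prior alone. Say that $j$ \emph{has income} if $g_{t_j}$ has a positive
entry. In that case let $h_j$ be the positive multiple of $g_{t_j}$ with
$\|h_j^+\|_1=\eps/2$. Otherwise let $h_j=g_{t_j}$. Set
\[
q=\sum_jh_j^++\gamma\,\Pr[\,\cdot\mid s\in I],\qquad
r_j=v_j/q,\qquad d_j=h_j/q,
\]
where $\gamma\in[\frac12,1]$ makes $q$ a probability distribution on $\Omega$.
States with $q(\omega)=0$ never occur when $s\in I$, and we ignore them. The
\emph{rewards} $r_j$ and \emph{deposits} $d_j$ satisfy
\[
0\le r_j\le2,\qquad d_j\le1,\qquad \E_q[d_j^+]=\eps/2\ \text{ if $j$ has income.}
\]
Deposits may be arbitrarily negative. In these terms, \eqref{eq:lp} maximizes
$\sum_j\E_q[x_jr_j]$ under the incentive constraints $\E_q[x_jd_j]\ge0$.

\begin{algorithm}[ht]
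\caption{Greedy Assignment in a Cell $I$}\label{alg:greedy}
Let $N=12n^4$ and $\phi(z)=12n^2z/(z+n)$. Start with balances $Z_j=0$, and
repeat $N$ times:
\begin{enumerate}
\item Draw $\omega\sim q$. Call $j$ \emph{affordable} if $Z_j+d_j(\omega)\ge0$.
\item Give each affordable $j$ the score
$r_j(\omega)+\phi(Z_j+d_j(\omega))-\phi(Z_j)$. Passing scores $0$.
\item Take the first option of highest score. If it is $j$, collect
$r_j(\omega)$ and add $d_j(\omega)$ to $Z_j$.
\end{enumerate}
\textbf{Return} $\hV(I)$, the total reward collected divided by $N$.
\end{algorithm}

Algorithm~\ref{alg:greedy} also defines our messaging policy $\sigma_I$. Given
the true state, choose a round uniformly at random. Run the algorithm up to that
round with fresh private samples, but use the true state in that round. Send the
option it takes there.

\begin{proposition}[Greedy Messaging Policy]\label{prop:greedy}
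Given $s\in I$, the policy $\sigma_I$ earns at least $\E[\hV(I)]$, and
$\E[\hV(I)]\ge V(I)-3\eps$.
\end{proposition}

\begin{proof}
Let $\sigma_j(\omega)$ be the probability that $\sigma_I$ sends $j$ in state
$\omega$. Each sample is independent of the balances it meets, so
\[
\E_q[\sigma_jd_j]=\E[\text{final }Z_j]/N\ge0
\qquad\text{and}\qquad
\sum_j\E_q[\sigma_jr_j]=\E[\hV(I)].
\]
Thus $(\sigma_j)$ is feasible in \eqref{eq:lp} with value $\E[\hV(I)]$, which
proves the first claim.

The scores of a run add up to $N\hV(I)+\sum_j\phi(Z_j)\le N\hV(I)+\eps N$. So it
suffices to show that, whatever the current balances, the next round has
expected score at least $V(I)-2\eps$. Since the algorithm is greedy, we need
only exhibit some rule that scores this much. An affordable $j$ scores
$r_j+\Delta_j$, where
\[
\Delta_j=\frac{12n^3\,d_j}{(Z_j+n)(Z_j+n+d_j)}.
\]

\emph{Case 1: some $j$ with income has $Z_j<n$.} Take this $j$ when $d_j>0$, and
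pass otherwise. The score is at least $12n^3d_j^+/(2n\cdot3n)=2nd_j^+$, whose
expectation is $1\ge V(I)$.

\emph{Case 2: every $j$ with income has $Z_j\ge n$.} Let $(x_j)$ be optimal in
\eqref{eq:lp}. Propose $j$ with probability $x_j(\omega)$. If it is affordable,
take it with probability
\[
\rho_j=\frac{Z_j+n+d_j}{Z_j+n+1}\ \ge\ 1-\eps(1-d_j).
\]
In all other events, pass. The point of this choice is that
$\rho_j\Delta_j=c_jd_j$, where $c_j>0$ does not depend on $\omega$. As
$r_j\le2$, an affordable proposal has expected score at least
\begin{equation}\label{eq:score}
r_j-2\eps(1-d_j)+c_jd_j .
\end{equation}
The same bound holds for an unaffordable proposal, which scores $0$. Indeed, a
$j$ without income is proposed only where $d_j=0$, by its incentive constraint.
So an unaffordable proposal has income and $d_j<-Z_j\le-n$, which makes
\eqref{eq:score} negative. Now multiply \eqref{eq:score} by $x_j$, sum over $j$
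and take expectations. Since $\E_q[x_jd_j]\ge0$ and $\sum_jx_j\le\mathbf 1$, the
result is at least $V(I)-2\eps$.
\end{proof}

We will choose among cells by their estimates, so we also need that no estimate
is much too high.

\begin{lemma}\label{lem:est}
If Algorithm~\ref{alg:greedy} is run once on every cell, then
$\E\big[\max_I(\hV(I)-V(I))\big]\le2\eps$.
\end{lemma}

\begin{proof}
Fix $I$. Linear programming duality gives multipliers $\lambda_j\ge0$ for the
incentive constraints such that
\[
V(I)=\E_q[f],\qquad\text{where } f=\max_j\,(r_j+\lambda_jd_j)^+ .
\]
The final balances are nonnegative, so $N\hV(I)$ is at most the sum of $f$ over
the $N$ independent samples. If $j$ has income, then $f\ge\lambda_jd_j^+$ and
$\E_q[f]\le1$ give $\lambda_j\le2n$. Hence $0\le f\le4n$.

Put $\theta=1/(4n^2)$, so that $\theta f\le\eps$ and $\theta N=3n^2$. From
$e^z\le1+z+z^2$ on $[0,1]$ we get
$\E_q[e^{\theta f}]\le1+(1+\eps)\theta V(I)\le e^{\theta(V(I)+\eps)}$. Therefore
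$\E\exp\big(3n^2(\hV(I)-V(I)-\eps)\big)\le1$. Summing over cells and applying
Jensen's inequality bounds the expected maximum by
$\eps+\ln(n^2)/(3n^2)\le2\eps$.
\end{proof}

\subsection{Near-Optimal Querying Policy}

Call a partition $\cI$ of the types \emph{admissible} if it consists of at most
$2^K$ cells. Binary search with the queries of Lemma~\ref{lem:queries} finds the
receiver's cell in at most $K$ steps. Write $V(\cI)=\sum_{I\in\cI}\cP(I)V(I)$,
and define $\hV(\cI)$ in the same way.

\xhdr{Bounding the Loss from Blocks.}
The idea is to treat each block as an optimal strategy treats a slightly lower
type.

\begin{lemma}\label{lem:blocks}
Some admissible partition $\cI^*$ has $V(\cI^*)\ge\OPT-9\eps$.
\end{lemma}

\begin{proof}
Fix an optimal strategy. By Assumption~\ref{as:thr}, the types that produce a
given query history form an interval. Call these at most $2^K$ intervals
\emph{leaves}. For the type located at $y\in[0,1)$, let $p^y$ be her belief and
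let $a^y(\omega)$ be the probability that she acts in state $\omega$. For $y<0$
use type $1$. Then $\OPT=\int_0^1\ip{p^y}{a^y}\,dy$, and $a^y$ is constant on
each class.

In each block $B$ draw a uniform point $y_B$, and give $B$ the messaging policy
of the leaf containing the type at $y_B-\eps$. Blocks that use the same leaf are
consecutive, so merging them gives an admissible partition $\cI$. By
\eqref{eq:block}, the type at $y_B-\eps$ is below or equivalent to the lowest
type of $B$, so the latter accepts every message the former does. Let $\bar p_B$
be the average of $p^y$ over $B$. Then \eqref{eq:pool} gives
\[
\E[V(\cI)]\ge\sum_B\int_B\ip{\bar p_B}{a^{y-\eps}}\,dy .
\]

First replace $\bar p_B$ by $p^y$. Their difference integrates to zero over $B$,
so in computing the error we may subtract from $a^{y-\eps}$ the value of $a$ on
the first class of $B$. By \eqref{eq:block}, what remains vanishes except on the
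first $\eps$ of $B$. The error in $B$ is thus at most
$\eps\max_{y,y'\in B}\|p^y-p^{y'}\|_1$. By Lemma~\ref{lem:var}, these errors
total at most $4\eps$.

Next replace $p^y$ by $p^{y-\eps}$. This costs at most
$\int_0^1\|p^y-p^{y-\eps}\|_1\,dy\le4\eps$, again by Lemma~\ref{lem:var}. We are
left with $\int_0^1\ip{p^{y-\eps}}{a^{y-\eps}}\,dy\ge\OPT-\eps$. So
$\E[V(\cI)]\ge\OPT-9\eps$, and some outcome $\cI^*$ is at least this good.
\end{proof}

\xhdr{Combining the Pieces.}
The querying algorithm runs Algorithm~\ref{alg:greedy} once on every cell,
selects an admissible partition $\widehat\cI$ that maximizes $\hV$, and locates
the receiver's cell $I\in\widehat\cI$ by binary search. The sender then commits
to $\sigma_I$.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$ and $K\ge0$, and let Assumptions~\ref{as:mono} and~\ref{as:thr}
hold. The randomized algorithm above computes its querying policy in time
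$O(WT+\eps^{-7})$. After the queries, its messaging policy produces the message
for any given state in time $O(\eps^{-5})$. The sender's expected utility is at
least $\OPT-17\eps$.
\end{theorem}

\begin{proof}
Apply in turn Proposition~\ref{prop:greedy}, Lemma~\ref{lem:est}, the choice of
$\widehat\cI$, Proposition~\ref{prop:greedy} again, and Lemma~\ref{lem:blocks}.
The expected utility is at least
\[
\E[V(\widehat\cI)]-3\eps
\ \ge\ \E[\hV(\widehat\cI)]-5\eps
\ \ge\ \E[\hV(\cI^*)]-5\eps
\ \ge\ V(\cI^*)-8\eps
\ \ge\ \OPT-17\eps .
\]

In time $O(WT+n)$ we find the queries, the blocks, and for each block $j$ the
vectors $h_j$ and $\Pr[\,\cdot\text{ and }s\in\text{block }j]$. The alias
method~\cite{Vose} samples from a distribution on $W$ points in constant time
after $O(W)$ preprocessing. We prepare it for each nonzero $h_j^+$ and for the
distribution of the state in each block. In every cell, $q$ is a mixture of at
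most $2n$ of these distributions. So a round of Algorithm~\ref{alg:greedy} takes
time $O(n)$ and a run takes $O(n^5)$. This bounds the messaging time, and all
cells together take $O(n^7)$.

Finally, let $D(j,k)$ be the largest value of $\sum_I\cP(I)\hV(I)$ over
partitions of the first $j$ blocks into at most $k$ cells. Trying each
possibility for the last cell computes $D(j,k)$ from $D(\cdot,k-1)$ in time
$O(n)$. Only $k\le\min\{2^K,n\}$ is needed, so $\widehat\cI$ is found in time
$O(n^3)$.
\end{proof}

\section{Limits to Extensions}\label{sec:limits}

We now show that Assumption~\ref{as:thr} cannot simply be dropped, and that $WT$
cannot be lowered to $W+T$. Where convenient we specify $p_s$ and $g_s$, which
determine $u(\cdot,s)=g_s/p_s$.

\subsection{Beyond Threshold Responses}

\begin{example}\label{ex:threshold}
Take three states and two types, both with utilities $(-1,1,1)$. Let
$p_1=(0.5,0.3,0.2)$ and $p_2=(0.4,0.2,0.4)$. Assumption~\ref{as:mono} holds. For
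$x=(0.55,1,0)$ we have $\ip{g_1}{x}=0.025$ and $\ip{g_2}{x}=-0.02$, so only the
lower type accepts.
\end{example}

\begin{theorem}\label{thm:hard}
Under Assumption~\ref{as:mono} alone, and even for $K=0$, it is NP-hard to
approximate $\OPT$ within an additive error that is inverse polynomial in the
input size.
\end{theorem}

A messaging policy given as a table can be evaluated in polynomial time. So
unless $\mathrm P=\mathrm{NP}$, no algorithm outputs such a policy of value
$\OPT-O(\eps)$ in time polynomial in the input size and $1/\eps$.

\begin{proof}
It is NP-hard to approximate the independence number $\alpha$ of a graph within
any constant factor~\cite{AS}. Take a graph on vertices $1,\dots,k$, with $k$
large, and put $\delta=k^{-7}$ and $\rho=\delta/k$. The types are the vertices,
each of weight $\rho$, and a top type $*=k+1$ of weight $1$. Dividing the
weights by $1+\delta$ gives $\cP$. The states are $\bot<0<1<\dots<k<\top$.

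For a vertex $i$ and $0\le j\le k$, let $A_{ij}$ be $2k$ if $j=i$, be $-2k-2$ if
$j$ is adjacent to $i$, and be $-1$ otherwise. Let $A_{*j}=0$. For each type $t$
and $1\le j\le k$, set
\begin{align*}
p_t(0)&=\tfrac14+\delta(k+2-t), & g_t(0)&=\tfrac14+\delta A_{t0},\\
p_t(j)&=\delta(k+2-t), & g_t(j)&=\delta(k^3j+A_{tj}),\\
p_t(\top)&=\delta(k+2)t, & u(\top,t)&=2k^4 .
\end{align*}
State $\bot$ has the remaining probability and utility $-1$.

Raising $t$ by one lowers each probability by $\delta$, except that of $\top$,
which rises. So the condition on beliefs holds. The utility $u(0,t)$ lies in
$(0,1)$ and increases with $t$. The utility $u(j,t)=(k^3j+A_{tj})/(k+2-t)$ lies
in $[1,2k^4]$ and increases with $j$. It also increases with $t$, since each
step divides the denominator by at least $1+1/k$ and changes the numerator by a
factor $1+O(k^{-2})$. Thus Assumption~\ref{as:mono} holds.

For a vertex $i$, the vector $D_i=g_i-g_*$ equals $\delta A_{ij}$ at states
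$0\le j\le k$, lies in $[-k\delta,-\delta]$ at $\bot$, and is at most $-\delta$
at $\top$. The vector $p_*+g_*$ is nonnegative and vanishes at $\bot$. Let $H$
be the sum of its entries. We claim that
\begin{equation}\label{eq:gap}
H+\rho\alpha/4\ \le\ (1+\delta)\OPT\ \le\ H+2\rho\alpha .
\end{equation}
An estimate of $\OPT$ within $\rho/16$ then determines $\alpha$ up to a constant
factor.

For the upper bound, consider a message $x$ and let $\beta=\ip{g_*}{x}$. Type
$*$ contributes at most $\ip{p_*+g_*}{x}-\beta^+$ to the weighted payoff. If two
adjacent vertices $i,i'$ accept, then $D_i+D_{i'}\le-2\delta\mathbf 1$ gives
$\beta\ge\delta\|x\|_1=\rho k\|x\|_1$. In that case all vertices together
contribute at most $\beta$. Otherwise at most $\alpha$ vertices accept, and they
contribute at most $\rho\alpha\ip{\max_ip_i}{x}$. Sum over messages and use
$\|\max_ip_i\|_1\le2$.

For the lower bound, let $S$ be a maximum independent set. Send one message in
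the states $S\cup\{0\}$ and a second in all other states except $\bot$. Add to
each the share of $\bot$ that makes $*$ indifferent. This is possible because
the positive entries of $g_*$ sum to $\frac14+o(1)$, while
$p_*(\bot)=\frac34-o(1)$. Type $*$ then contributes $H$. For $i\in S$, the first
message $x$ has $\ip{g_i}{x}=\ip{D_i}{x}\ge\delta(2k-|S|-k)\ge0$, so $i$
contributes at least $\rho/4$. This proves \eqref{eq:gap}.
\end{proof}

\subsection{Sublinear Running Time}

The bound $W+T$ in~\cite{HILS} comes from merging states that lie between
consecutive $\eps$-quantiles of the prior. This can lose a constant.

\begin{example}\label{ex:states}
Three states have probabilities $1-\eta-\eta^2$, $\eta$ and $\eta^2$,
independently of two equally likely types. Let $g_1=(-2,0,1)$ and
$g_2=(-2,1,1)$. Both assumptions hold. The messages $(\frac12,0,1)$ and
$(\frac12,1,0)$ earn $\frac34-O(\eta)$. For small $\eta$, quantile rounding
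merges the first two states. A message $(z,z,y)$ is accepted by both types only
if $z\le y/2$, and by some type only if $z\le y$. A policy made of such messages
therefore earns at most $\frac12+O(\eta)$.
\end{example}

No other method attains that bound either.

\begin{theorem}\label{thm:read}
Let $K=1$, let $T\ge16$ be even, and let $W\ge T$. Suppose a randomized
algorithm reads at most $WT/16$ entries of $u$ before choosing its query. Then
on some instance with independent state and type, satisfying both assumptions,
its expected utility is at most $\OPT-1/(3T^2)$, however it messages.
\end{theorem}

For $W=T^{14}$ and $\eps$ a small constant multiple of $T^{-2}$, we have
$W+T+\eps^{-7}=o(WT)$. So utility $\OPT-O(\eps)$ cannot be guaranteed in time
$O(W+T+\eps^{-7})$.

\begin{proof}
Let $k=T/2$ and $w=W-k$. All $o(1)$ terms refer to a parameter $R\to\infty$. The
types are the pairs $(i,c)$ with \emph{level} $i\in\{1,\dots,k\}$ and
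$c\in\{1,2\}$, equally likely and ordered lexicographically. The states are
$b_k<\dots<b_1<1<\dots<w$. A numbered state $\omega$ has probability
$R^{-2\omega}$, and the $b_j$ share the rest equally. The \emph{base} instance
has
\[
g_{(i,c)}(b_j)=-2R^{3j},\qquad g_{(i,c)}(\omega)=R^{3i-1}.
\]
Now choose a level $\ell$ and a numbered state $\omega^*$ uniformly, and change
$g_{(\ell,c)}(\omega^*)$ to $cR^{3\ell}$ for $c=1,2$. For $R\ge2$, the utility
is increasing in both arguments before and after the change. Both assumptions
therefore hold.

Up to $o(1)$, the payoff is $2/T^2$ times the sum, over types and over $j$, of
the probability of acting in state $b_j$. Each type's expected utility is
nonnegative. So a type of level $i$ acts in $b_j$ with probability $o(1)$ if
$j>i$ or $j=i\ne\ell$. The sum is thus at most $k(k-1)+A+o(1)$, where $A$ is the
total of the probabilities that the two types of level $\ell$ act in $b_\ell$.

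Suppose these two types face the same policy. Type $(\ell,c)$ accepts $x$ only
if $x(b_\ell)\le\frac c2x(\omega^*)+\|x\|_1/(2R)$. Whether one or both accept,
$x$ adds at most $x(\omega^*)+\|x\|_1/R$ to $A$. Hence $A\le1+o(1)$.

The indicator of $\{b_\ell,\omega^*\}$ is a query that separates the two types.
On the side containing $(\ell,c)$, pool $\omega^*$ with a $c/2$ share of
$b_\ell$. Pool every other $b_j$ with a $2/R^2$ share of another numbered state;
all levels above $j$ accept this message. The sum is then at least
$k(k-1)+\frac32$. So failing to separate the two types costs $1/T^2-o(1)$.

Fix the algorithm's coins, and let $x$ be its query on the base instance. Since
$WT/16\le kw/4$, it reads a changed entry with probability at most $\frac14$,
and otherwise it still asks $x$. This query can separate the two types only if
all levels below $\ell$ reject it and all levels above $\ell$ accept it. Those
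answers are the same as in the base instance, so at most two values of $\ell$
qualify. As $k\ge8$, the algorithm fails to separate with probability at least
$\frac12$. Average over the coins and take $R$ large.
\end{proof}

\section{Conclusions and Future Research}

Under threshold responses, near-optimal querying and messaging reduce to a greedy
rule and a dynamic program, after preprocessing that is linear in the input.
Three questions remain. Can a deterministic algorithm run in time
$O(WT+\mathrm{poly}(1/\eps))$? Can the runs for overlapping cells share work,
and so lower the exponent $7$? Finally, does the same guarantee hold for all
priors with monotone likelihood ratios, where beliefs need not have the bounded
variation of Lemma~\ref{lem:var}?

\end{document}
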